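\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\F{\mathcal{F}}
\def\b{\mathfrak{b}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\bphi{\overline{\varphi}}
\def\bL{\overline{\mathcal{L}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fitt}{Fitt}
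\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\title{Rees algebras of linearly presented modules satisfying $G_s$,\\ without a rank condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a linearly presented module of projective dimension one over $k[x_1,\ldots,x_d]$ that satisfies $G_s$ for some $s<d$. Costantini, Price, and Weaver found the equations of the Rees algebra $\R(E)$ when the presentation matrix has rank one modulo $s$ of the variables. We remove this assumption. For every $s$, the nonlinear equations form a specified minimal prime of a determinantal ideal. We compute this prime as a single colon and read the depth of $\R(E)$ from it. Under height conditions that are automatic in rank one, we also give determinantal equations in higher rank and prove that $\R(E)$ is Cohen-Macaulay.
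\end{abstract}

\maketitle

\section{Introduction}

The Rees algebra of a module $E$ over $R=k[x_1,\ldots,x_d]$ is the quotient $\R(E)$ of its symmetric algebra by the $R$-torsion. For an ideal it is the coordinate ring of a blowup, and for an ideal generated in one degree it describes the graph of a rational map. If $E$ is presented by an $n\times m$ matrix $\varphi$, the symmetric algebra is defined by $\L=(\ell_1,\ldots,\ell_m)$, where $[\ell_1\ldots\ell_m]=[T_1\ldots T_n]\cdot\varphi$. The problem is to find the larger ideal $\J$ with $\R(E)=R[T_1,\ldots,T_n]/\J$.

Suppose that $E$ has projective dimension one and rank $e$, and that $\varphi$ has linear entries. What is known depends on the condition $G_s$, which requires $\mu(E_\q)\le\hgt\q+e-1$ whenever $1\le\hgt\q\le s-1$. Under $G_d$, the ideal $\J$ is generated by $\L$ and the maximal minors of the Jacobian dual $B(\varphi)$, by Morey and Ulrich \cite{MU} and by Simis, Ulrich, and Vasconcelos \cite{SUV}. The case of $G_{d-1}$ was studied in \cite{Ng14,Ng17,DRS,CPW1}, mainly when $\varphi$ has rank one modulo $d-1$ variables. Costantini, Price, and Weaver \cite{CPW2} treated every $s$, assuming that $\varphi$ has rank one modulo $\p=(x_1,\ldots,x_s)$. They proved that $\J=\L:\p$, gave determinantal generators, and showed that $\R(E)$ is Cohen-Macaulay. Without a rank assumption, Fiel, Ramos, and Simis \cite{FRS} proved that ideals of this kind satisfying $G_{d-1}$ are of fiber type.

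Our main result holds for all $s$ and $e$. It assumes nothing about the rank of $\varphi$ modulo $\p$ or about the minimal primes of the Fitting ideals. It combines Theorems~\ref{main} and~\ref{depth} and Corollary~\ref{fiber}.

\begin{thmx}\label{A}
Let $k$ be an infinite field, and let $E$ be an $R$-module of projective dimension one and rank $e$, minimally presented by an $n\times m$ matrix $\varphi$ of linear forms with $I_1(\varphi)=(x_1,\ldots,x_d)$. Assume that $E$ satisfies $G_s$, where $2\le s<d$ and $s\le m$. Choose the coordinates $x_{s+1},\ldots,x_d$ to be general, and write
$$[\ell_1\ldots\ell_m]=[x_1\ldots x_s\ \ 1]\cdot C$$
with $C$ a matrix over $P=k[x_{s+1},\ldots,x_d,T_1,\ldots,T_n]$. Let $B$ consist of the first $s$ rows of $C$.
\begin{enumerate}
\item[(a)] The $P$-ideal $I_{s+1}(C)$ has exactly one minimal prime $\Q$ contained in $I_s(B)$, and
$$\J=\L:\Delta=\L+\Q,\qquad \Q=I_{s+1}(C):\delta.$$
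Here $\Delta$ is any nonzero maximal minor of $\varphi$, and $\delta$ is the explicit polynomial in \eqref{delta}.
\item[(b)] One has $\depth\R(E)=\depth_P I_s(B)/\Q$. In particular, $\R(E)$ is Cohen-Macaulay if and only if the $P$-module $I_s(B)/\Q$ is.
\item[(c)] The special fiber ring is $\F(E)=k[T]/(\Q\cap k[T])$, and the analytic spread of $E$ is at least $s+e$.
\end{enumerate}
\end{thmx}

The assumptions on $I_1(\varphi)$ and $m$ are normalizations: unused variables can be discarded, and $\J=\L$ if $m<s$. We prove that $\J=\L+\Q$ even as a sum of $P$-modules, and in this form the equality is equivalent to $G_s$ (Remark~\ref{converse}).

Theorem~\ref{A} gives a formula for $\Q$, but not a list of minimal generators. The stronger conclusions of \cite{CPW2} are false in this generality. Already in rank two, the least $j$ with $\J=\L:\p^j$ can be arbitrarily large, and $\R(E)$ need not be Cohen-Macaulay. Our second result gives conditions under which these conclusions hold in higher rank.

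\begin{thmx}\label{B}
With the assumptions of Theorem~\ref{A}, let $\bphi$ be $\varphi$ modulo $\p$ and let $r=\rank\bphi$. Assume that
\begin{equation}\label{star}
r<s\quad\text{and}\quad\hgt\fitt_{e+j-1}(E)\ge\min\{j+r,s\}\ \text{ for }1\le j\le m.
\end{equation}
Suppose that the nonzero columns of $\bphi$ are the last $q$, and let $M$ consist of the first $m-q$ columns of $B$.
\begin{enumerate}
\item[(a)] If $q=r$ and $\hgt I_j(\bphi)\ge\min\{r-j+1,d-s\}$ for $1\le j\le r$, then
$$\J=\L:\p=\L+I_s(M)+I_d(B(\varphi)).$$
\item[(b)] If only the first $r$ rows of $\bphi$ are nonzero and $\hgt I_j(\bphi)\ge q-j+1$ for $1\le j\le r$, then
$$\J=\L:\p=\L+I_s(M)+I_{s+r}(N),$$
where $N$ is obtained by placing these $r$ rows below $B$.
\end{enumerate}
In both cases $\R(E)$ is Cohen-Macaulay. If $m-q\ge s-1$, the bounds on $\hgt I_j(\bphi)$ are also necessary for the stated equalities.
\end{thmx}

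For $r=1$, condition \eqref{star} is just $G_s$, and Theorem~\ref{B} becomes the main theorem of \cite{CPW2} (Remark~\ref{recover}). For $r\ge2$ one can neither replace $j+r$ by $j+r-1$ nor allow $r=s$ (Example~\ref{sharp}). We also prove a version for $\bphi$ of any shape (Theorem~\ref{koszul}) and a criterion that does not use \eqref{star} (Theorem~\ref{stair}(a)). The latter is the one to use for ideals, since \eqref{star} forces $r\le e$.

To prove Theorem~\ref{A}, we degenerate $\R(E)$ by scaling the last $d-s$ variables and compare the limit with a Rees algebra covered by \cite{MU,SUV}. For $s=d-1$, the ideas of specializing to the Morey--Ulrich case and of substituting signed minors of the Jacobian dual appear in \cite{FRS}. The main ingredient of Theorem~\ref{B} is a dimension estimate valid for every $\bphi$, Proposition~\ref{transverse}.

The paper is organized as follows. Section~2 collects background. Section~3 proves Theorem~\ref{A}, and Section~4 proves Theorem~\ref{B} and its extensions. Section~5 gives examples that mark the limits of these results.

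\section{Preliminaries}

Throughout, $k$ is an infinite field. Points of varieties are taken over its algebraic closure $\overline k$. In this section $R$ is any polynomial ring over $k$.

\subsection{Modules of projective dimension one}

Let $0\to R^m\xrightarrow{\varphi}R^n\to E\to0$ be exact, with $e=n-m>0$, and put $S=R[T_1,\ldots,T_n]$. Then $\J$ is a prime of height $m$ with $\J\cap R=0$. The \emph{corank} of $\varphi$ at a prime $\q$ is the dimension $\mu(E_\q)-e$ of its kernel over the residue field. It is at least $j$ exactly on the zero set of $\fitt_{e+j-1}(E)=I_{m-j+1}(\varphi)$. Thus $G_s$ means that
\begin{equation}\label{Gs}
\hgt I_{m-j+1}(\varphi)\ge j+1\quad\text{for }1\le j\le s-1.
\end{equation}
The module $E$ is of \emph{linear type} if $\J=\L$.

\begin{prop}[\cite{Av,Hu}]\label{LT}
A localization $E_\q$ is of linear type if and only if it satisfies $G_s$ for all $s$. In particular, if $E$ satisfies $G_s$, then $E$ is of linear type wherever $\varphi$ has corank at most $s-1$.
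\end{prop}

If $\varphi$ has linear entries, its \emph{Jacobian dual} $B(\varphi)$ is the matrix over $k[T]$ with $T\cdot\varphi=x\cdot B(\varphi)$, where $x$ is the row of variables of $R$.

\begin{thm}[{\cite[1.3]{MU}, \cite[4.11]{SUV}}]\label{MU}
Suppose that $\dim R=s\ge2$, that $\varphi$ is linear with $m\ge s$, and that $E$ satisfies $G_s$. Then $\J=\L+I_s(B(\varphi))$ and $\R(E)$ is Cohen-Macaulay. Moreover, $I_s(B(\varphi))$ is a prime of height $m-s+1$, and so is minimally resolved by the Eagon--Northcott complex.
\end{thm}

\subsection{Annihilating the torsion}

The next statement replaces a saturation by a single colon. It is a form of the Jacobian theorem of Lipman and Sathaye \cite{LS}, and we include a proof by the classical trace argument (compare \cite{SS}).

\begin{prop}\label{colon}
One has $\J=\L:\Delta$ for every nonzero maximal minor $\Delta$ of $\varphi$.
\end{prop}

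\begin{proof}
Since $\J$ is prime and $\Delta\notin\J$, it suffices to show that $\Delta\J\subseteq\L$. Let $\nu=\dim S$, and choose general linear coordinates $u_1,\ldots,u_{\nu-m},w_1,\ldots,w_m$ for $S$. Then $D=k[u]$ is a Noether normalization of $\R(E)$. Let $K\subseteq L$ be the corresponding fraction fields. As $D$ is normal, the trace of $L/K$ restricts to a map $\Tr\colon\R(E)\to D$.

In $S\otimes_DS=D[w,w']$, write $\ell_j(w)-\ell_j(w')=\sum_i(w_i-w_i')h_{ij}$. Let $b$ be the image of $\det(h_{ij})$ in $(S/\L)\otimes_D\R(E)$. By Cramer's rule, $b$ is killed by each $w_i-w_i'$. Hence $(f\otimes1)b=(1\otimes f)b$ for all $f\in S$, and so $\J$ kills $c=(1\otimes\Tr)(b)\in S/\L$.

The image of $c$ in $L$ is the trace of multiplication by $b$ on $L\otimes_KL$, viewed as a vector space over the first factor. This endomorphism is $a\mapsto\mu(a)b$, where $\mu\colon L\otimes_KL\to L$ is multiplication. Its trace is therefore $\mu(b)=\det(\partial\ell_j/\partial w_i)$. It follows that this determinant lies in $(\L:\J)+\J$.

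As the general coordinates vary, the elements $\partial/\partial w_1\wedge\cdots\wedge\partial/\partial w_m$ span $\bigwedge^mk^\nu$. Thus $(\L:\J)+\J$ contains all maximal minors of the Jacobian matrix of $\ell_1,\ldots,\ell_m$, including those of $\varphi=(\partial\ell_j/\partial T_i)$. Taking components of degree zero in $T$ gives $\Delta\in\L:\J$.
\end{proof}

\subsection{Staircase ideals}

We need the following fact about matrix Schubert varieties. Let $Z$ be a matrix of variables, and let $\mathfrak s$ be a sum of ideals, each generated by all minors of a fixed size of a lower left corner submatrix of $Z$. Then $\mathfrak s$ is radical (\cite{Ra}, see also \cite[Section 7]{Kn}), and its minimal primes define Cohen-Macaulay rings \cite[3.3]{Fu92}.

\begin{lemma}\label{generic}
Fix $1\le s_0<\cdots<s_p$ and $0\le m_0\le\cdots\le m_p$. Let $N$ be an $s_p\times m_p$ matrix, with upper left $s_i\times m_i$ blocks $N_i$. Suppose that the entries below each $N_i$ are zero and that the other entries are distinct variables. Let $v$ be a row of $s_p$ further variables. Then
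$$\mathfrak a=I_1(vN)+\sum_{i=0}^pI_{s_i}(N_i)$$
is a perfect prime ideal of $k[v,N]$ of height $m_p$.
\end{lemma}

\begin{proof}
Consider sequences of lines $L_i\subseteq\overline k^{\,s_i}$ such that $L_{i+1}$ projects into $L_i$. They form a tower of projective bundles. Over it, the pairs $(v,N)$ with $v\in L_p$ and $L_iN_i=0$ for all $i$ form a vector bundle, because each column of $N$ is subject to one linear equation. This bundle maps onto $V(\mathfrak a)$. Indeed, given a point of $V(\mathfrak a)$, choose $L_p\ni v$ in the left kernel of $N_p$. Then choose each $L_i$ in the left kernel of $N_i$, containing the projection of $L_{i+1}$. Hence $V(\mathfrak a)$ is irreducible. Where $v_1\ne0$, Cramer's rule gives $\mathfrak a=I_1(vN)$, and these equations solve for the first row of $N$. So $\hgt\mathfrak a=m_p$.

Now take a matrix of variables
$$Z=\begin{pmatrix}X&\Gamma\\u&w\end{pmatrix},$$
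where $X$ is $s_p\times m_p$, $\Gamma$ is $s_p\times s_p$, and $(u\ w)$ is one row. Let $\mathfrak s$ be generated by $I_{s_p+1}(Z)$ and, for each $i$, by the $s_i$-minors of the first $m_i$ columns and the entries of those columns below row $s_i$. Modulo these entries, $X=N$ and $u=0$. After inverting $\det\Gamma$ and setting $v=w\Gamma^{-1}$, the ideal $I_{s_p+1}(Z)$ becomes $I_1(vN)$. Thus
$$(k[Z]/\mathfrak s)_{\det\Gamma}\cong(k[v,N]/\mathfrak a)[\Gamma,(\det\Gamma)^{-1}].$$
This ring has one minimal prime, so it is a Cohen-Macaulay domain by the fact above. The same then holds for $k[v,N]/\mathfrak a$.
\end{proof}

\section{Modules with no rank condition}

\begin{set}\label{setting}
Let $R=k[x_1,\ldots,x_s,y_1,\ldots,y_t]$, with $s\ge2$, $t\ge1$, $d=s+t$, and homogeneous maximal ideal $\m$. Let $E=\coker\varphi$, where $\varphi$ is an injective $n\times m$ matrix of linear forms with $m\ge s$ and $I_1(\varphi)=\m$. Assume that $E$ satisfies $G_s$ and that the coordinates $y_i$ are general. Put
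$$\p=(x_1,\ldots,x_s),\qquad P=k[y,T],\qquad\varphi_0=\varphi(x,0),\qquad\bphi=\varphi(0,y).$$
With $B=B(\varphi_0)$ and $g=T\cdot\bphi$, we have
$$[\ell_1\ldots\ell_m]=xB+g=[x\ \ 1]\cdot C,\qquad C=\begin{pmatrix}B\\g\end{pmatrix}.$$
\end{set}

General linear forms cut the dimension of each $R/I_j(\varphi)$ as far as possible, so $\varphi_0$ satisfies \eqref{Gs} over $k[x]$. This is the only use of generality in this section. By Theorem~\ref{MU}, $\b=I_s(B)P$ is a Cohen-Macaulay prime of height $m-s+1$, and
$$\R_0=S/(I_1(xB)+\b S)$$
is a Cohen-Macaulay domain of dimension $d+e$. It contains both $k[x]$ and $P/\b$. Fix a maximal minor $\Delta$ of $\varphi$ with $\Delta(x,0)\ne0$.

\subsection{The defining ideal}

We begin with the ranks of $B$ and $C$ modulo $\b$. The last step of the proof follows \cite[2.4]{DRS} and \cite{FRS}.

\begin{lemma}\label{ranks}
Let $\kappa$ be the fraction field of $k[T]/I_s(B)$.
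\begin{enumerate}
\item[(a)] Over $\kappa$, the left kernel of $B$ is spanned by one vector $\xi$, and $\Delta(\xi,0)\ne0$.
\item[(b)] One has $I_s(C)\not\subseteq\b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero ideal $I_{s-1}(B)$ is not contained in $I_s(B)$, by degrees. Hence $B$ has rank $s-1$ over $\kappa$. Over the fraction field of $\R_0$, its left kernel is spanned by $x$, and $\Delta(x,0)\ne0$. This proves (a).

Suppose that (b) fails. We may extend $k$ to $\overline k$ and set $y_2=\cdots=y_t=0$. This preserves $\varphi_0$, and hence $G_s$, as well as the equality $I_1(\varphi)=\m$. So assume that $d=s+1$. Setting $y_1=1$ gives $I_s(B(\varphi))\subseteq I_s(B)$. The left kernel of $B(\varphi)$ over $\kappa$ thus has a basis $(\xi,0),\eta$. Consider the $k[T]$-algebra map
$$S\longrightarrow\kappa[\tau_1,\tau_2],\qquad(x,y_1)\longmapsto\tau_1(\xi,0)+\tau_2\eta.$$
It kills $\L$ but not $\Delta$, so it kills $\J$. Its image has dimension $(s+e-1)+2=\dim\R(E)$, so its kernel is $\J$. Therefore $I_s(B)\subseteq\J$.

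If $E$ satisfied $G_{s+1}$, then $\J$ would contain no nonzero form of degree $s$ in $k[T]$, by Theorem~\ref{MU} if $m>s$ and by Proposition~\ref{LT} if $m=s$. Hence $G_{s+1}$ fails, and $\varphi$ has corank at least $s$ at some point $u\ne0$. The last coordinate of $u$ is nonzero, since $\varphi_0$ satisfies \eqref{Gs}. By row operations, we may thus replace the last row of $B(\varphi)$ by $uB(\varphi)=T\varphi(u)$. This row is nonzero because $I_1(\varphi)=\m$, and after column operations its first $s$ entries vanish.

The maximal minors of $B$ are linearly independent by Theorem~\ref{MU}, so the first $s$ columns of $B$ have a nonzero $(s-1)$-minor. Its product with a nonzero entry of $T\varphi(u)$ lies in $I_s(B(\varphi))\subseteq I_s(B)$. This is impossible, as $I_s(B)$ is a prime generated in degree $s$.
\end{proof}

Next we introduce the degeneration. Let $z$ be a new variable, and let $\L^h\subseteq\J^h\subseteq S[z]$ be the ideals attached to the matrix $\varphi(x,zy)$ over $R[z]$. Thus $\L^h$ is generated by the entries of $[x\ \ z]\cdot C$. By Proposition~\ref{colon},
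\begin{equation}\label{hcolon}
\J^h=\L^h:\Delta(x,zy).
\end{equation}
Grade $S[z]=P[x,z]$ by degree in $x$ and $z$. Setting $z=1$ maps $\J^h$ into $\J$. Conversely, if $f\in\J$, then homogenizing the relation $\Delta f\in\L$ shows that the homogenization of $f$ lies in $\J^h$. So $\J^h$ maps onto $\J$, and its component of degree zero is the prime ideal
$$\Q=\J\cap P.$$

\begin{prop}\label{elim}
One has $I_{s+1}(C)\subseteq\Q\subseteq\b$ and $\J^h_\nu=\L^h_\nu+z^\nu\Q$ for all $\nu\ge0$. Consequently, $\J=\L+\Q$ as a sum of $P$-modules.
\end{prop}

\begin{proof}
The first inclusion is Cramer's rule. Let $f\in\J^h_\nu$ and $f_0=f|_{z=0}$. By \eqref{hcolon}, $f_0\Delta(x,0)\in I_1(xB)$. Since $\R_0$ is a domain, $f_0\in I_1(xB)+\b S$. If $\nu=0$, this says that $f\in\b$. If $\nu>0$, then $f_0\in I_1(xB)$, because $\p\b\subseteq I_1(xB)$. Hence $f\equiv zf'$ modulo $\L^h$, with $f'$ of degree $\nu-1$. As $\J^h$ is prime and $z\notin\J^h$, we have $f'\in\J^h$, and induction applies. The last assertion follows by setting $z=1$.
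\end{proof}

By Lemma~\ref{ranks}(b), some $s$ columns of $C$ have rank $s$ modulo $\b$. Let $c=(c_1,\ldots,c_{s+1})$ be the row of signed maximal minors of these columns, and define
\begin{equation}\label{delta}
\delta=\Delta(c_1,\ldots,c_s,\ c_{s+1}y_1,\ldots,c_{s+1}y_t)\in P.
\end{equation}

\begin{thm}\label{main}
With the assumptions of Setting~\ref{setting},
$$\J=\L:\Delta=\L+\Q\qquad\text{and}\qquad\Q=I_{s+1}(C):_P\delta.$$
Moreover, $\Q$ is the unique minimal prime of $I_{s+1}(C)$ contained in $\b$, and $\hgt\Q=m-s$.
\end{thm}

\begin{proof}
The formulas for $\J$ are Propositions~\ref{colon} and~\ref{elim}. By Laplace expansion, the entries of $cC$ lie in $I_{s+1}(C)$. So the $P$-algebra map $P[x,z]\to P$ given by $(x,z)\mapsto c$ sends $\L^h$ into $I_{s+1}(C)$. Applying it to \eqref{hcolon}, we get
$$\delta\Q\subseteq I_{s+1}(C)\subseteq\Q.$$
Modulo $\b$, the row $c$ is nonzero, while $c_{s+1}=0$ and $cC=0$. Hence $(c_1,\ldots,c_s)$ is a nonzero multiple of $\xi$ over $\kappa(y)$, and Lemma~\ref{ranks}(a) shows that $\delta\notin\b$. Since $\Q\subseteq\b$ is prime, $\Q=I_{s+1}(C):\delta$. Likewise, every prime between $I_{s+1}(C)$ and $\b$ contains $\Q$, which gives minimality and uniqueness.

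The Eagon--Northcott bound now gives $\hgt\Q\le m-s$. The reverse inequality holds because $P/\Q$ embeds in $\R(E)$, which has dimension $d+e=\dim P-(m-s)$.
\end{proof}

\begin{rem}\label{converse}
The hypothesis $G_s$ cannot be weakened in the last assertion of Proposition~\ref{elim}. Suppose that $\J=\L+(\J\cap k[y,T])$ as a sum of $k[y,T]$-modules, for some $d-s$ linear forms $y$. Then each $T$-homogeneous component of $\J/\L$ is finite over $k[y]$, so it has dimension at most $d-s$. Thus $E$ is of linear type at all primes of height less than $s$, and it satisfies $G_s$ by Proposition~\ref{LT}.
\end{rem}

\subsection{Depth and the fiber ring}

The depth of a ring can drop under degeneration. We show that here it does not.

\begin{thm}\label{depth}
With the assumptions of Setting~\ref{setting}, $\depth\R(E)=\depth_P\b/\Q$.
\end{thm}

\begin{proof}
The module $W=\b/\Q$ is a nonzero ideal of $P/\Q$, so $\rho=\pd_PW\ge m-s$. Put $\lambda=\rho+s$. By the Auslander--Buchsbaum formula, we must show that $\pd_S\R(E)=\lambda$.

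Regard $W$ as an $S$-module killed by $\p$, and let $\mathcal G=S[z]/(\J^h,z)$. By Proposition~\ref{elim}, $\mathcal G=S/(I_1(xB)+\Q S)$. Since $\p\b\subseteq I_1(xB)$, there is an exact sequence
\begin{equation}\label{ses}
0\longrightarrow W\longrightarrow\mathcal G\longrightarrow\R_0\longrightarrow0.
\end{equation}
Here $\pd_S\R_0=m\le\lambda$, and
\begin{equation}\label{tor}
\Tor_i^S(W,k)=\bigoplus_j\Tor_{i-j}^P(W,k)\otimes_k\textstyle\bigwedge^j\langle x_1,\ldots,x_s\rangle.
\end{equation}
So $\pd_S\mathcal G\le\lambda$.

Give $x_i,y_i,z,T_i$ the bidegrees $(1,0),(0,1),(1,-1),(0,0)$. Together with the degree in $T$, this is a positive multigrading for which $\J^h$ is homogeneous. Let $F_\bullet$ be the minimal multigraded free resolution of $S[z]/\J^h$. Both $z$ and $z-1$ are regular on this domain. Therefore $F/zF$ is the minimal resolution of $\mathcal G$, and $F/(z-1)F$ is a resolution of $\R(E)$. It follows that $m\le\pd_S\R(E)\le\lambda$, and we may assume that $\lambda>m$.

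Let $u\ge0$ be the largest $y$-degree occurring in $\Tor_\rho^P(W,k)$. By \eqref{ses} and \eqref{tor}, $F_\lambda$ has a basis element $\epsilon$ of bidegree $(s,u)$. We claim that $F_{\lambda-1}$ has no basis element of bidegree $(s-j,u+j)$ with $j\ge1$. The modules $\Tor^S_i(\R_0,k)$ live in $y$-degree zero, so they contribute none. The part of $\Tor_{\lambda-1}^S(W,k)$ in $x$-degree $s-j$ comes from $\Tor_{\rho-1+j}^P(W,k)$. This is zero if $j\ge2$, and has $y$-degree at most $u$ if $j=1$. The claim follows.

Consequently, no coefficient of the boundary of $\epsilon$ has a term that is a pure power of $z$. This boundary therefore lies in $(x,y,T)F_{\lambda-1}$. As $F_{\lambda+1}=0$, the element $\epsilon$ gives a nonzero class in $\Tor_\lambda^S(\R(E),k)$.
\end{proof}

\begin{cor}\label{fiber}
With the assumptions of Setting~\ref{setting}, the following hold.
\begin{enumerate}
\item[(a)] If $P/\Q$ is Cohen-Macaulay, so is $\R(E)$. If $\R(E)$ is not Cohen-Macaulay, then $\depth\R(E)=\depth P/\Q$.
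\item[(b)] The ring $\F(E)=\R(E)/\m\R(E)$ equals $k[T]/(\Q\cap k[T])$ and has dimension at least $s+e$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply the depth lemma to $0\to\b/\Q\to P/\Q\to P/\b\to0$, whose last term has depth $d+e-1$. For (b), the ideal $\J$ is bihomogeneous, so $\F(E)$ is defined by $\J\cap k[T]=\Q\cap k[T]$. This prime is properly contained in $I_s(B)$, which defines a ring of dimension $s+e-1$.
\end{proof}

\section{Explicit equations in higher rank}

We keep Setting~\ref{setting}, and write $r=\rank\bphi$ and $\bL=(g_1,\ldots,g_m)\subseteq P$. Let $X\subseteq\mathbb A^1\times\mathbb A^{t+n}\times\mathbb A^m$ be the closure of
$$\{(\lambda,y,T,w)\mid\lambda\ne0,\ \lambda w+T\bphi(y)=0\}.$$
Its coordinate ring is the extended Rees algebra of $\bL$, so $X_0=X\cap\{\lambda=0\}$ is the normal cone of $\bL$. Define
$$\Omega=\{(y,T)\mid(y,T,\xi B(T))\in X_0\text{ for some }\xi\ne0\}.$$
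The following estimate uses MacPherson's graph construction \cite[18.1]{Fu98}.

\begin{prop}\label{transverse}
If \eqref{star} holds, then $E$ is of linear type off $V(\p)$, and $\dim\Omega\le d+e-1$.
\end{prop}

\begin{proof}
As the $y_i$ are general, $\varphi_0$ satisfies the height bounds of \eqref{star}. So for $j\ge1$, the locus in $\mathbb P^{s-1}$ where $\varphi_0$ has corank $j$ has dimension at most $s-1-j-r$, and it is empty if this number is negative. Hence $\varphi=\varphi_0+\bphi$ has corank at most $(s-1-r)+r$ off $V(\p)$. The first assertion follows from Proposition~\ref{LT}.

For a subspace $U\subseteq\overline k^{\,n}$ of dimension at most $r$, put
$$\Sigma_U=\{([\xi],[v])\in\mathbb P^{s-1}\times\mathbb P^{m-1}\mid\varphi_0(\xi)v\in U\}.$$
The bounds above give $\dim\Sigma_0\le s-r-2$, where the empty set has dimension $-1$. In the Segre embedding, $\Sigma_0$ is cut from $\Sigma_U$ by at most $r\le s-1$ hyperplanes. Therefore $\dim\Sigma_U\le s-2$.

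For $\lambda\ne0$, send $(\lambda,y)$ to the column space of $\binom{\bphi(y)}{\lambda\,\mathrm{Id}_m}$. Let $Y$ be the closure of the graph of this map in $\mathbb A^{1+t}\times\mathrm{Gr}(m,n+m)$. Then $Y_0=Y\cap\{\lambda=0\}$ has dimension at most $t$. The subspace at any point of $Y$ is the column space of an injective matrix $\binom{\alpha}{\beta}$ with $\rank\alpha\le r$. Since the Grassmannian is complete, every $(y,T,w)\in X_0$ satisfies $T\alpha+w\beta=0$ for some point of $Y_0$ over $y$.

Fix such a pair $\alpha,\beta$, and put $\Phi(\xi)=\alpha+\varphi_0(\xi)\beta$ for $\xi\ne0$. If $\Phi(\xi)v=0$, then $\xi$ and $\beta v$ determine $\alpha v$, and so they determine $v$. Thus $(\xi,[v])\mapsto(\xi,[\beta v])$ maps the set $\{(\xi,[v])\mid\Phi(\xi)v=0\}$ injectively into the set of pairs $(\xi,[v'])$ with $([\xi],[v'])\in\Sigma_U$, where $U=\operatorname{im}\alpha$. The latter set has dimension at most $s-1$. It follows that $\Phi$ has corank $j$ on a set of dimension at most $s-j$. There its left kernel has dimension $e+j$, so
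$$\dim\{(\xi,T)\mid\xi\ne0,\ T\Phi(\xi)=0\}\le s+e.$$

Now let the point of $Y_0$ vary, and recall that $\xi B(T)=T\varphi_0(\xi)$. The triples $(y,T,\xi)$ with $\xi\ne0$ and $(y,T,\xi B(T))\in X_0$ form a set of dimension at most $t+s+e$. This set is stable under scaling $\xi$, so its image $\Omega$ has dimension at most $d+e-1$.
\end{proof}

\subsection{Equations from Koszul cycles}

Let $Z_i\subseteq\bigwedge^iP^m$ be the cycles of the Koszul complex on $g_1,\ldots,g_m$. Write $\iota_j$ for contraction by the $j$th row of $B$, so that $\iota=\iota_1\cdots\iota_s\colon\bigwedge^sP^m\to P$ is given by the maximal minors of $B$. The ideal $\L+\iota(Z_s)$ is an instance of the Koszul--Fitting ideals of Bou\c{c}a and Hassanzadeh \cite{BH}. The use of depth conditions on Koszul cycles for residual intersections goes back to \cite{HVV,Ha}. Proposition~\ref{transverse} supplies the height estimate that this approach needs.

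\begin{thm}\label{koszul}
Assume \eqref{star}. Suppose that the ideal $\bL$ is of linear type and that $\pd_PZ_i\le m-i-1$ for $s\le i<m$. Then $\Q=\iota(Z_s)$, $\J=\L:\p$, and $\R(E)$ is Cohen-Macaulay.
\end{thm}

\begin{proof}
Put $\Q'=\iota(Z_s)$. Each $\iota_j$ preserves cycles. Contracting $\zeta\in Z_s$ by all rows of $B$ except the $j$th gives, up to sign, a syzygy $v_j\in Z_1$ with $Bv_j=\iota(\zeta)\mathbf e_j$. Then $[\ell_1\ldots\ell_m]v_j=x_j\iota(\zeta)$. Hence $\Q'\subseteq(\L:\p)\cap P\subseteq\Q$. Applying $\iota$ to boundaries shows that $I_{s+1}(C)\subseteq\Q'$.

We claim that $V(\Q')\subseteq V(\Q)\cup\Omega$. Let $\pi=(y,T)\in V(\Q')$. If $g(\pi)\ne0$, then $[x\ \ z]\cdot C(\pi)=0$ for some $x\ne0$ and $z\in\{0,1\}$. If $z=0$, then $\pi\in V(\b)\subseteq V(\Q)$. If $z=1$, then $(x,\pi)\in V(\L)\setminus V(\p)\subseteq V(\J)$, and again $\pi\in V(\Q)$. Suppose instead that $g(\pi)=0$. Since products of $s$ elements of $Z_1$ lie in $Z_s$, there is $\xi\ne0$ with $\xi B(\pi)v(\pi)=0$ for all $v\in Z_1$. As $\bL$ is of linear type, $X_0$ is defined by $g$ and the forms $wv$ with $v\in Z_1$. Thus $\pi\in\Omega$, proving the claim. By Proposition~\ref{transverse}, $\Q$ is the only prime of height at most $m-s$ containing $\Q'$.

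The Eagon--Northcott resolution of $\b$ has terms $\bigwedge^{s+j}P^m\otimes(\Sym_jP^s)^*$ for $0\le j\le m-s$, and its differential is built from $\iota_1,\ldots,\iota_s$. It therefore has a quotient complex $\mathbb E$ with
$$\mathbb E_j=\big(\textstyle\bigwedge^{s+j}P^m/Z_{s+j}\big)\otimes(\Sym_jP^s)^*,\qquad H_0(\mathbb E)=\b/\Q'.$$
This complex is exact off $V(\Q')$. Indeed, locally there we have $v_1,\ldots,v_s\in Z_1$ with $Bv_j=\mathbf e_j$. Then $P^m=U\oplus U'$, where $U=\langle v_1,\ldots,v_s\rangle$ and $U'=\ker B$. Since $g$ vanishes on $U$, we have $Z_\bullet=\bigwedge U\otimes Z'_\bullet$, with $Z'_\bullet$ the cycles in $\bigwedge U'$. So $\mathbb E$ is the sum over $u\ge0$ of the complexes
$$\big(\textstyle\bigwedge^uU'/Z'_u\big)\otimes\big(\bigwedge^{s-u+\bullet}U\otimes(\Sym_\bullet U)^*\big).$$
For $u=0$ the first factor vanishes. For $u>0$ the second is dual to a strand of positive degree of the Koszul complex of $\Sym U$, and is split exact.

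By hypothesis, and since $Z_m=0$, we have $\pd\mathbb E_j\le m-s-j$. Thus $\mathbb E$ is quasi-isomorphic to a free complex in homological degrees $0,\ldots,m-s$. Its homology is supported in codimension at least $m-s$, so it is acyclic by the acyclicity lemma. Hence $\b/\Q'$ is Cohen-Macaulay, with $\Q$ as its only associated prime. Its submodule $\Q/\Q'$ is killed by $\delta\notin\Q$, so $\Q=\Q'$. Theorems~\ref{main} and~\ref{depth} complete the proof.
\end{proof}

The hypotheses on $\bL$ hold when it satisfies $G_\infty$ and sliding depth \cite{HVV}. For instance, they hold if the nonzero part of $\bphi$ is a generic alternating $3\times3$ matrix, since $\bL$ is then the ideal of maximal minors of a generic $2\times3$ matrix. This matrix has rank two and falls under neither case of Theorem~\ref{B}.

\subsection{The column and row cases}

To obtain determinantal equations, we treat the two cases together with their mixtures.

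\begin{defn}
A \emph{staircase} for $g$ consists of integers $0=a_0<\cdots<a_p$ and $0\le m_0\le\cdots\le m_p\le m$, and a factorization
$$[g_1\ldots g_{m_p}]=[v_1\ldots v_{a_p}]\cdot\psi$$
over $P$, where $\psi$ is zero below each of its upper left $a_i\times m_i$ blocks $\psi_i$. Let $N_i$ be obtained by placing $\psi_i$ below the first $m_i$ columns of $B$, and set
$$\K=\L+\sum_{i=0}^pI_{s+a_i}(N_i).$$
\end{defn}

Since $[\ell_1\ldots\ell_{m_i}]=[x_1\ldots x_s\ v_1\ldots v_{a_i}]\cdot N_i$, Cramer's rule gives $\K\subseteq\L:\p\subseteq\J$.

\begin{thm}\label{stair}
Fix a staircase for $g$.
\begin{enumerate}
\item[(a)] One has $\J=\K$ if and only if $E$ is of linear type off $V(\p)$ and $\hgt(\K+\p)>m$. In this case $\J=\L:\p$, and $\R(E)$ is Cohen-Macaulay.
\item[(b)] These conditions hold if \eqref{star} holds and
\begin{equation}\label{heights}
\hgt\Big(\bL+\sum_{u>i}I_{a_u}(\psi_u)\Big)\ge m-m_i+a_i\quad\text{for }0\le i\le p.
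\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Take the ideal of Lemma~\ref{generic} with $s_i=s+a_i$, and add $m-m_p$ new variables to it. The result is a perfect prime of height $m$ that specializes to $\K$. Hence every component of $V(\K)$ has codimension at most $m$. Moreover, if $\hgt\K\ge m$, then $\K$ is perfect of height $m$ \cite[3.5]{BV}.

(a) If $\J=\K$, then $\p\J\subseteq\L$, and $\K$ is a prime of height $m$ not containing $\p$. Both conditions follow. Conversely, the first condition gives $\K=\J$ off $V(\p)$, and then the second gives $\hgt\K\ge m$. So $\K$ is perfect of height $m$, and none of its associated primes contains $\p$. Therefore $\K=\J$.

(b) For $\pi\in V(\bL)$, let $i=i(\pi)$ be the largest index with $\rank\psi_i(\pi)=a_i$. Put $G_\pi=\ker\psi_i(\pi)\subseteq\overline k^{\,m_i}\subseteq\overline k^{\,m}$, a space of dimension $m_i-a_i$. At $\pi$ we have
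$$\rank N_u=\rank\psi_u+\rank(B|_{\ker\psi_u}),$$
and the kernels increase with $u$. Hence $\pi\in V(\K+\p)$ if and only if $\xi B(\pi)$ vanishes on $G_\pi$ for some $\xi\ne0$.

Repeat the construction of $\K$ with $x$ replaced by the single variable $\lambda$ and $B$ by the row $w$. Let $X'$ be the resulting variety. As above, all its components have dimension at least $t+n+1$. It agrees with $X$ where $\lambda\ne0$, and
$$X'\cap\{\lambda=0\}=\{(\pi,w)\mid\pi\in V(\bL),\ w|_{G_\pi}=0\}.$$
The points $\pi$ with $i(\pi)=i$ lie in the zero set of the ideal in \eqref{heights}, and for each of them $w$ ranges over a space of dimension $m-m_i+a_i$. So $X'\cap\{\lambda=0\}$ has dimension at most $t+n$ and contains no component of $X'$. Thus $X'=X$, and it follows that $V(\K+\p)\subseteq\Omega$. Proposition~\ref{transverse} now gives both conditions of (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
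The part of $V(\bL)$ where $\bphi(y)$ has rank $\rho$ is a vector bundle of rank $n-\rho$ over the corresponding locus in $\mathbb A^t$. So it has codimension at least $\hgt I_{\rho+1}(\bphi)+\rho$. In each case we take $m_0=m-q$, so that $N_0=M$, and we check \eqref{heights}.

In case (b), take $p=1$, $m_1=m$, $v=[T_1\ldots T_r]$, and let $\psi$ be the first $r$ rows of $\bphi$. The parts with $\rho<r$ have codimension at least $q\ge r$, and the remaining part has codimension $r$. Hence $\hgt(\bL+I_r(\psi))\ge q$ and $\hgt\bL\ge r$, as required.

In case (a), the set $V^\circ=V(\bL)\cap\{y\ne0\}$ has codimension at least $r$, so $\hgt\bL\ge\min\{r,t\}$. If $r<t$, take $p=0$. Here $I_d(B(\varphi))=0$, since the last $t$ rows of $B(\varphi)$ have only $r$ nonzero columns. If $r\ge t$, take $p=1$, $m_1=m$, $v=y$, and let $\psi$ be those $t$ rows, so that $N_1=B(\varphi)$. The zero set of $\bL+I_t(\psi)$ is the union of $V^\circ$ and its projection to $\{y=0\}$. It has codimension at least $r$, so \eqref{heights} holds again. Theorem~\ref{stair} gives the equations and the Cohen-Macaulay property.

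Finally, suppose that $\J=\K$ and $m-q\ge s-1$. Let $\mathfrak c$ be the ideal in \eqref{heights} for $i=0$. Then $\K+\p\subseteq\p+\mathfrak c+I_s(M)$, so
$$m+1\le s+\hgt\mathfrak c+(m-q-s+1),$$
that is, $\hgt\mathfrak c\ge q$. Let $1\le j\le r$. Over $V(I_j(\bphi))$, with the origin removed in case (a), the fibers of $V(\mathfrak c)$ have dimension at least $n-j+1$. This gives the stated bounds on $\hgt I_j(\bphi)$.
\end{proof}

\begin{rem}\label{recover}
If $r=1$, then after row and column operations $\bphi$ has either one nonzero column, or one nonzero row whose nonzero entries are linearly independent. The bounds on $\hgt I_1(\bphi)$ are then automatic, and in the column case $I_d(B(\varphi))\subseteq I_s(M)$. So we recover both parts of the main theorem of \cite{CPW2}. If instead $s=d-1$, then column operations put every $\bphi$ in case (a), and only \eqref{star} is needed.
\end{rem}

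\section{Examples and further questions}

The modules in our first two examples satisfy all the assumptions of \cite{CPW2} except the rank condition. Moreover, $\p$ is the only minimal prime of $\fitt_{s+e-1}(E)$. The first example shows that \eqref{star} is sharp.

\begin{ex}\label{sharp}
Let $2\le r\le s$ and $R=k[x_1,\ldots,x_s,y_1,\ldots,y_r]$. Name the $T$-variables $U_i,V_{ij},W_{ij}$, and define $E$ by letting $\L$ be generated by
$$\sum_{j=1}^sx_jV_{ij}\quad(1\le i<s),\qquad\sum_{i=1}^rx_iU_i,\qquad y_iU_i-\sum_{j=1}^sx_jW_{ij}\quad(1\le i\le r).$$
The nonzero part of $\bphi$ is $\mathrm{diag}(y_1,\ldots,y_r)$, which meets the height bounds of Theorem~\ref{B}(a). Off $V(\p)$, the corank of $\varphi$ is one where $x_1=\cdots=x_r=0$, and zero elsewhere. So $\hgt\fitt_e(E)=r$, and all later Fitting ideals have height at least $s$. If $r<s$, a single inequality of \eqref{star} fails, and it fails by one. If $r=s$, all the height inequalities hold.

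We claim that $\J\ne\L:\p$ and that $\R(E)$ is not Cohen-Macaulay. Invert the $y_i$, eliminate the $U_i$, and rescale the $W_{ij}$. Then $E$ becomes the extension of the $k[x]$-module $E'$ whose ideal $\L'$ is generated by the forms $\sum_jx_jV_{ij}$ and by $\sum_{i,j}x_ix_jW_{ij}$. It suffices to prove the claim for $E'$.

This module is of linear type off $V(\p)$. So $\L'$ is a complete intersection, and $\L'=\J'\cap\mathfrak w$ with $\mathfrak w$ primary to $\p$. Over $k(V,W)$, the quotient by $\L'$ is Artinian with Hilbert function $(1,1)$. Hence $\L':\J'=\mathfrak w\ne\p$, so $\p\J'\not\subseteq\L'$. The ring $k[x,V,W]/\mathfrak w$ is finite over $k[V,W]$, and its component of $x$-degree one has rank one. This component needs $s\ge2$ generators, since the maximal minors of $(V_{ij})$ are linearly independent. Thus the ring is not free over $k[V,W]$, and so it is not Cohen-Macaulay. As $\J'$ is linked to $\mathfrak w$, neither is $\R(E')$ \cite{PS}.
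\end{ex}

The next example shows that no fixed power of $\p$ can replace $\Delta$ in Theorem~\ref{A}, even when $d=3$ and $r=2$.

\begin{ex}
Let $R=k[x_1,x_2,y]$ and $j\ge2$. Put $f=x_1^j$, $h=yx_1-x_2^2$, and $I=f\p+h\p^{j-1}$. Then
$$I\cong(\p\oplus\p^{j-1})/R(h,-f).$$
So $I$ has a $(j+2)\times(j+1)$ linear presentation in which $y$ occurs once, and $\sqrt I=\p$. The module $E=I\oplus I$ is locally free off $V(\p)$ and satisfies $G_2$ but not $G_3$. Its matrix $\bphi$ has rank two.

Consider the torsion element
$$\theta=x_2f\otimes x_2^{j-1}h-x_2^{j-1}h\otimes x_2f\in I\otimes I\subseteq\Sym_2E.$$
Let $I'=(f,h)$. The image of $x_2^{j-1}\theta$ in the free $R/I'$-module $(I'/I'^2)^{\otimes2}$ is $x_2^{2j-1}(f\otimes h-h\otimes f)$. This is nonzero, because the substitution $y=1$, $x_1=x_2^2$ sends $I'$ to $(x_2^{2j})$. Hence $\J=\L:\p^\infty\ne\L:\p^{j-1}$.
\end{ex}

On the other hand, Theorem~\ref{stair}(a) can apply when \eqref{star} fails.

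\begin{ex}
The ideal in \cite[Example 6.3]{CPW2} has $d=m=4$ and $s=r=2$, and it is of linear type off $V(\p)$. For the staircase with $p=0$ and $m_0=2$, the ideal $\K+\p$ is generated by $x_1,x_2$ and
$$x_4T_2+x_3T_4,\qquad x_3T_3+x_4T_5,\qquad\det N_0=T_5(T_4+T_5)-(T_1+T_2)(T_2+T_3).$$
It has height five. Hence $\J=\L:\p=\L+(\det N_0)$, as was found by computer in \cite{CPW2}, and the Rees algebra is Cohen-Macaulay.
\end{ex}

Theorem~\ref{koszul} gives only a sufficient condition, and we leave its converse open.

\begin{quest}
Assume \eqref{star}. If $\J=\L:\p$ and $\R(E)$ is Cohen-Macaulay, must $\Q=\iota(Z_s)$, and must the bounds on $\pd Z_i$ in Theorem~\ref{koszul} hold?
\end{quest}

\end{document}
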